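\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\BB}{\mathscr B}
\newcommand{\ev}{{\bar 0}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SupTr}{SupTr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The (super)cocenter of cyclotomic Sergeev algebras]{Short proofs of the (super)symmetry and cocenter theorems for cyclotomic Sergeev algebras}
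\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Shi proved that the cyclotomic Sergeev algebra $\HH_n^g$ is symmetric in odd level and supersymmetric in even level, and they found an integral basis of its even cocenter. We give short proofs of both theorems which use nothing about $\HH_n^g$ beyond its relations and its monomial basis. The same method shows that their conjecture on the supercocenter is true in odd level and false in even level.
\end{abstract}

\maketitle

\section{Introduction}

The Sergeev algebra governs the spin representations of the symmetric group $\Sym_n$. Its affine version is due to Nazarov \cite{Na}. The cyclotomic quotients $\HH_n^g$, which depend on an even or odd monic polynomial $g$ of degree $d$ (the \emph{level}), appeared in the work of Brundan and Kleshchev \cite{BK1} on modular branching rules. Li and Shi \cite{LS} proved two main theorems about traces on $\HH_n^g$. The purpose of this paper is to give simpler proofs of both. Throughout, $R$ is a commutative ring, $n,d\geq1$ and $m:=\lfloor d/2\rfloor$.

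\begin{definition}\label{def}
Let $A$ be an $R$-superalgebra which is free of finite rank. Let $t:A\to R$ be a linear map, vanishing on $A_{\bar1}$, such that $\hat t:A\to\Hom_R(A,R)$, $a\mapsto t(-\cdot a)$, is bijective. We call $t$

(i) \emph{symmetrizing} if $t(yz)=t(zy)$ for all $y,z$;

(ii) \emph{supersymmetrizing} if $t(yz)=(-1)^{|y||z|}t(zy)$ for all homogeneous $y,z$.

\noindent An algebra with such a form is \emph{symmetric} or \emph{supersymmetric}, respectively.
\end{definition}

The map $\hat t$ is then an isomorphism of superbimodules for the action $(afb)(z)=f(\sigma(b)za)$, where $\sigma$ is the identity in case (i) and the parity involution in case (ii). The first theorem is \cite[Theorem 1.2]{LS}.

\begin{theorem}\label{main1}
The algebra $\HH_n^g$ is symmetric if $d$ is odd, and supersymmetric if $d$ is even.
\end{theorem}

Li and Shi prove this by induction on $n$, using the Mackey decomposition. The statement is also contained in Savage's earlier computation of the Nakayama automorphism of cyclotomic wreath product algebras \cite[\S6]{Sa}. For the non-degenerate and quiver Hecke analogues, see \cite{LS2,LS3}. We use the same form as \cite{LS,Sa}, the coefficient of the top monomial $X=(x_1\cdots x_n)^{d-1}$. This kind of form, and the idea of proving non-degeneracy from leading terms, go back to the degenerate cyclotomic Hecke algebras \cite[Appendix]{BK2}. Our shortcut is for the trace identity. On basis elements of less than top degree it only involves leading terms. On those of top degree it takes one line, because $X$ commutes with every generator up to sign. We never have to expand $x_i^d$ or $s_ix_i^a$ in the basis.

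The second theorem is \cite[Theorem 1.3]{LS}, where $R$ is assumed to be a domain. The set $\BB_n$ and the elements $\mathbf w_\beta$ are those of \cite{LS}, and are recalled in Subsection \ref{index}.

\begin{theorem}\label{main2}
Suppose that $2$ is invertible in $R$. Then $\Tr(\HH_n^g)_\ev$ is a free $R$-module, and the classes of the elements $\mathbf w_\beta$, $\beta\in\BB_n$, form a basis. If $d=2m$, its rank is the number of $m$-multipartitions of $n$. If $d=2m+1$, its rank is the number of pairs consisting of a strict partition and an $m$-multipartition, of total size $n$.
\end{theorem}

In \cite{LS}, spanning is proved using a second presentation of $\HH_n^g$ and the theory of minimal length elements in $G(d,1,n)$ from \cite{HS}. Linear independence is deduced from the construction of all simple modules of the generic algebra in \cite{SW}. We need none of these. We insert a parameter $\hbar$ in the relations. At $\hbar=0$ the algebra is a crossed product, and its cocenter can be read off for every $g$ at once. This one calculation is then used twice. For $g=x^d$ it gives spanning, through the degree filtration. For $g$ with distinct roots it gives independence, through an averaging operator.

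The separate ingredients are well known. Passing to the associated graded algebra is the method of Brundan \cite{Br} and Ruff \cite{Ru} for centers, and of Ciubotaru and He \cite{CH} and Reeks \cite{Re} for cocenters of affine algebras. The decomposition of the cocenter of a crossed product over conjugacy classes is standard \cite{Lo}. The Clifford signs are those familiar from spin character theory, and occur in \cite{WW,Re,LS}. Lemma \ref{deform} is a variant of Tits' deformation theorem, proved with the usual averaging operator of a symmetric algebra \cite[Chapter 7]{GP}. We prove each of these in the form we need.

Li and Shi also conjectured that $\SupTr(\HH_n^g)_\ev$ is free, of a specified rank, over every domain in which $2$ is invertible, and they proved this for $d=1$ \cite[\S5]{LS}. Our method decides the conjecture with little extra work.

\begin{theorem}\label{main3}
(i) Suppose that $d=2m+1$ and that $2$ is invertible in $R$. Then $\SupTr(\HH_n^g)_\ev$ is free. Its rank is the conjectured one: the number of pairs consisting of a strict partition of even length and an $m$-multipartition, of total size $n$.

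(ii) Suppose that $d$ is even, $n\geq3$, $R=\QQ[a]$ and $g=x^d-a$. Then $\SupTr(\HH_n^g)_\ev$ is not free.
\end{theorem}

Section 2 fixes notation and states the basis theorem, the only result on $\HH_n^g$ that we quote. Theorems \ref{main1} and \ref{main2} are proved in Sections 3 and 4, independently of each other. Section 5 proves Theorem \ref{main3} and is not needed for the other two theorems.

\section{Preliminaries}

\subsection{Cocenters of superalgebras}\label{basics}
For an $R$-superalgebra $A$, let $[A,A]$ be the span of the commutators, and let $[A,A]^-$ be the span of the supercommutators $[y,z]^-=yz-(-1)^{|y||z|}zy$. The \emph{cocenter} and the \emph{supercocenter} are
\[
\Tr(A)=A/[A,A],\qquad \SupTr(A)=A/[A,A]^-.
\]
Both are $\ZZ_2$-graded. Both commute with base change, being cokernels of maps $A\otimes A\to A$. For homogeneous $a,b,y$ we have
\[
[ab,y]=[a,by]+[b,ya],\qquad [ab,y]^-=[a,by]^-\pm[b,ya]^-.
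\]
So $[A,A]$ and $[A,A]^-$ are spanned by the brackets whose first entry lies in a given homogeneous generating set of $A$.

\subsection{The cyclotomic Sergeev algebra}
Let $\hbar\in R$ and
\[
g(x)=x^d+a_{d-2}x^{d-2}+a_{d-4}x^{d-4}+\cdots\in R[x].
\]
Let $\HH^{g,\hbar}$ be the $R$-superalgebra with even generators $s_1,\dots,s_{n-1},x_1,\dots,x_n$ and odd generators $c_1,\dots,c_n$. The $s_i$ satisfy the Coxeter relations of $\Sym_n$, and the other relations are
\begin{gather}
x_ix_j=x_jx_i,\qquad c_ic_j=-c_jc_i,\qquad x_ic_j=c_jx_i\qquad(i\neq j),\notag\\
c_i^2=1,\qquad x_ic_i=-c_ix_i,\qquad s_ic_j=c_{s_i(j)}s_i,\qquad g(x_1)=0,\notag\\
s_ix_i=x_{i+1}s_i-\hbar(1+c_ic_{i+1}),\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).\label{sx}
\end{gather}
The cyclotomic Sergeev algebra is $\HH_n^g:=\HH^{g,1}$. We write $\HH=\HH^{g,\hbar}$ and prove Theorems \ref{main1} and \ref{main2} for all $\hbar$.

Let $W$ be the group of signed permutations of $x_1,\dots,x_n$. An element $u\in W$ is a permutation $w\in\Sym_n$ followed by a change of sign of the variables indexed by a set $I=\{i_1<\dots<i_k\}$. Put
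\[
c_I=c_{i_1}\cdots c_{i_k},\qquad \tilde u=c_Iw\in\HH .
\]
The elements $\tilde u$ are invertible, and $\tilde u\tilde v=\pm\widetilde{uv}$. For $\alpha\in\NN^n$, where $0\in\NN$, write $x^\alpha=\prod x_i^{\alpha_i}$ and $|\alpha|=\sum\alpha_i$. The \emph{standard monomials} are the elements $x^\alpha\tilde u$ with $u\in W$ and all $\alpha_i<d$.

\begin{lemma}[{\cite[Theorem 15.4.6]{K}}]\label{pbw}
If $R$ is an algebraically closed field of characteristic different from $2$, the standard monomials form a basis of $\HH_n^g$.
\end{lemma}

Let $F_k\subset\HH$ be the span of the words in the generators that contain at most $k$ letters from $\{x_1,\dots,x_n\}$, and put $F_{-1}=0$. This is an algebra filtration.

\begin{corollary}\label{filt}
For all $R$, $g$ and $\hbar$, the standard monomials form a basis of $\HH$, those with $|\alpha|\leq k$ form a basis of $F_k$, and $\gr\HH\cong\HH^{x^d,0}$.
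\end{corollary}

\begin{proof}
The relations give a graded surjection $\HH^{x^d,0}\to\gr\HH$. In $\HH^{x^d,0}$ we have $\tilde ux_i=u(x_i)\tilde u$, so $x_i^d=0$ for all $i$ and the standard monomials span. By induction on $k$, those with $|\alpha|\leq k$ span $F_k$.

By base change, it suffices to prove independence over the polynomial ring $\ZZ[\hbar,a_{d-2},a_{d-4},\dots]$, and hence over the algebraic closure of its fraction field. There, replacing $x_i$ by $x_i/\hbar$ reduces us to Lemma \ref{pbw}. Finally, the surjection above takes a spanning set to a basis, so it is an isomorphism.
\end{proof}

\section{The (super)symmetrizing form}

Put $\rho=(d-1,\dots,d-1)$, $N=|\rho|$ and $X=x^\rho$, so that
\[
\HH=F_{N-1}\oplus XF_0 .
\]
Let $t_0:F_0\to R$ be the coefficient of $1$ in the basis $\{\tilde u\}$. It is a trace, since $t_0(\tilde u\tilde v)$ and $t_0(\tilde v\tilde u)$ both vanish unless $\tilde v=\pm\tilde u^{-1}$. Define $t:\HH\to R$ by
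\[
t(F_{N-1})=0,\qquad t(Xf)=t_0(f)\quad(f\in F_0).
\]
Then $t$ vanishes on odd elements. Let $\sigma$ be the involution of $\HH$ given on homogeneous elements by $\sigma(y)=(-1)^{(d-1)|y|}y$.

\begin{lemma}\label{top}
(i) $yX=X\sigma(y)$ for all $y\in\HH$.

(ii) If $f\in F_0$ and $\alpha,\gamma\in\NN^n$ satisfy $|\alpha|+|\gamma|\leq N$, then $t(x^\alpha fx^\gamma)=\delta_{\alpha+\gamma,\rho}\,t_0(f)$.
\end{lemma}

\begin{proof}
(i) Conjugating \eqref{sx} by $s_i$ gives $x_is_i=s_ix_{i+1}-\hbar(1-c_ic_{i+1})$. Hence
\[
s_ix_ix_{i+1}=x_{i+1}\bigl(s_ix_{i+1}-\hbar(1-c_ic_{i+1})\bigr)=x_{i+1}x_is_i .
\]
So $x_1\cdots x_n$ commutes with every $s_i$ and $x_i$. It anticommutes with every $c_i$.

(ii) We may take $f=\tilde u$. Modulo $F_{N-1}$ we have $x^\alpha\tilde ux^\gamma\equiv\pm x^\nu\tilde u$ for some $\nu$ with $|\nu|\leq N$. If $u=1$, then $\nu=\alpha+\gamma$ and the sign is $+$. If $\nu\neq\rho$, then either $|\nu|<N$ or some $\nu_i\geq d$, and in both cases $x^\nu\in F_{N-1}$. The formula follows.
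\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Since $t$ is even, the required (super)trace identity is
\begin{equation}\label{trace}
t(yz)=t(z\sigma(y))\qquad\text{for all }z\in\HH .
\end{equation}
The elements $y$ that satisfy \eqref{trace} form a subalgebra, so we only consider $y\in F_0$ and $y=x_i$. Below, $f$ denotes an element of $F_0$.

Let $y\in F_0$. If $z\in F_{N-1}$, both sides vanish. If $z=Xf$, then Lemma \ref{top}(i) gives
\[
t(yXf)=t_0(\sigma(y)f)=t_0(f\sigma(y))=t(Xf\sigma(y)).
\]

Let $y=x_i$. If $z=x^\alpha f$ with $|\alpha|<N$, the two sides agree by Lemma \ref{top}(ii). If $z=Xf$, then the previous case and Lemma \ref{top}(i) give
\[
t(x_iXf)=t(\sigma(f)x_iX)=t(Xfx_i).
\]

It remains to prove non-degeneracy. For standard monomials $x^\alpha\tilde u$ and $x^\gamma\tilde v$ with $|\alpha|\leq|\gamma|$, Lemma \ref{top}(ii) gives
\[
t\bigl(x^\alpha\tilde u\cdot\tilde v^{-1}x^{\rho-\gamma}\bigr)=\delta_{\alpha,\gamma}\delta_{u,v}.
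\]
So, with the standard monomials ordered by degree, the functionals $\hat t(\tilde v^{-1}x^{\rho-\gamma})$ have a unitriangular matrix and form a basis of $\Hom_R(\HH,R)$. Thus $\hat t$ is a surjection between free modules of the same finite rank, and is bijective.
\end{proof}

\section{A basis of the even cocenter}

From now on, $2$ is invertible in $R$.

\subsection{Colored partitions}\label{index}
Let $\BB_n$ be the set of multisets $\beta=\{(l_1,\eps_1),\dots,(l_k,\eps_k)\}$ of pairs of integers with
\[
l_j\geq1,\qquad \textstyle\sum_jl_j=n,\qquad 0\leq\eps_j<d,\qquad l_j+\eps_j\text{ odd}.
\]
We call $\eps_j$ the \emph{color} of the part $l_j$. This is the set $\widetilde{\mathscr P^c_n}$ of \cite{LS}, where the parts of nonzero color and those of color $0$ are listed as two separate components. An odd part has $d-m$ possible colors and an even part has $m$. By Euler's identity,
\[
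\sum_{n\geq0}|\BB_n|q^n=\prod_{l\geq1}(1-q^l)^{-m}\prod_{l\text{ odd}}(1-q^l)^{-(d-2m)}
=\prod_{l\geq1}\frac{(1+q^l)^{d-2m}}{(1-q^l)^m}.
\]
So $|\BB_n|$ is the rank stated in Theorem \ref{main2}.

List the pairs of each $\beta$ in any fixed order, for instance that of \cite{LS}. Put $r_j=l_1+\dots+l_{j-1}$ and $\deg\beta=\sum_j\eps_j$. Let $\pi_j=s_{r_j+1}\cdots s_{r_j+l_j-1}$, a cycle on the block $\{r_j+1,\dots,r_j+l_j\}$, and set
\[
\mathbf x_\beta=\prod_{j=1}^kx_{r_j+1}^{\eps_j}\pi_j\in\HH .
\]
Let $s_0,s_1,\dots,s_{n-1}$ be the usual generators of $G(d,1,n)=(\ZZ/d)^n\rtimes\Sym_n$, and put
\[
w_\beta=\prod_{j=1}^k\bigl(s_{r_j}\cdots s_1s_0^{\eps_j}s_1\cdots s_{r_j}\bigr)\pi_j\in G(d,1,n).
\]
The element $\mathbf w_\beta\in\HH$ is obtained from any shortest word for $w_\beta$ in $s_0,\dots,s_{n-1}$ by substituting $x_1$ for $s_0$. All we need to know about it is that it is even and that
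\begin{equation}\label{lead}
\mathbf w_\beta\in\mathbf x_\beta+F_{\deg\beta-1}.
\end{equation}
To see this, take a word and move the letters $s_i$, $i\geq1$, to the right. In $\gr\HH$ each letter $s_0$ becomes some $x_j$, and the word becomes $x^\alpha w$ with $w\in\Sym_n$. In $G(d,1,n)$ the same word equals $(\alpha\bmod d,\,w)$. If $\alpha_j\geq d$, deleting $d$ of the letters that became $x_j$ gives a shorter word for the same group element. So for a shortest word all $\alpha_j<d$, and $x^\alpha w$ is determined by the group element. For $w_\beta$ it is $\mathbf x_\beta$.

\subsection{The case $\hbar=0$}

\begin{proposition}\label{zero}
For every $g$, the classes of the $\mathbf x_\beta$, $\beta\in\BB_n$, form a basis of $\Tr(\HH^{g,0})_\ev$.
\end{proposition}

\begin{proof}
Let $B=R[x_1,\dots,x_n]/(g(x_1),\dots,g(x_n))$. By Corollary \ref{filt},
\begin{equation}\label{crossed}
\HH^{g,0}=\bigoplus_{u\in W}B\tilde u,\qquad \tilde ub=u(b)\tilde u\quad(b\in B).
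\end{equation}
The commutators are spanned by the elements
\[
[x_i,b\tilde u]=(x_i-u(x_i))b\tilde u\qquad\text{and}\qquad[\tilde v,y\tilde v^{-1}]=\tilde vy\tilde v^{-1}-y.
\]
Dividing by the first family leaves $\bigoplus_uB_u\tilde u$, where $B_u=B/(x_i-u(x_i):1\leq i\leq n)$. Dividing by the second takes coinvariants for the conjugation action of $W$, under which $v$ maps the summand indexed by $u$ onto the one indexed by $vuv^{-1}$. Therefore
\begin{equation}\label{classes}
\Tr(\HH^{g,0})_\ev=\bigoplus_u\,(B_u\tilde u)_{C_W(u)},
\end{equation}
where $u$ runs over representatives of the conjugacy classes with $\tilde u$ even, and the subscript denotes coinvariants under the centralizer.

Write $\tilde u=c_Iw$. A cycle $K\subset\{1,\dots,n\}$ of $w$ is \emph{negative} if $|I\cap K|$ is odd, and \emph{positive} otherwise. Recall that the conjugacy classes of $W$ are classified by the lengths and signs of the cycles.

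Suppose that $u$ has a negative cycle $K$. Each monomial $x^\alpha\tilde u$ is then a product $y_1y_2$ of two odd elements, where $y_1$ involves only indices in $K$ and $y_2$ only indices outside $K$. They anticommute, so $y_1y_2=\frac12[y_1,y_2]$. Hence $u$ contributes nothing to \eqref{classes}.

The remaining classes are represented by permutations $w\in\Sym_n$, one of each cycle type. The ring $B_w$ is a tensor product of copies of $R[x]/(g)$, with one variable $x_K$ for each cycle $K$. So $B_ww$ has the basis
\[
b_\eps=\prod_Kx_K^{\eps(K)}\cdot w,\qquad \eps:\{\text{cycles of }w\}\to\{0,\dots,d-1\}.
\]
The group $C_W(w)$ is the semidirect product of $C_{\Sym_n}(w)$ and the group generated by the sign changes on the cycles $K$. Since $wc_Kw^{-1}=(-1)^{|K|-1}c_K$, we have
\begin{equation}\label{sign}
c_Kb_\eps c_K^{-1}=(-1)^{\eps(K)+|K|-1}b_\eps .
\end{equation}
So the coinvariants of the sign changes are free on those $b_\eps$ for which every $|K|+\eps(K)$ is odd. The group $C_{\Sym_n}(w)$ permutes these $b_\eps$, and its orbits are classified by the multisets $\beta=\{(|K|,\eps(K))\}\in\BB_n$. Thus \eqref{classes} is free with one basis vector for each $\beta\in\BB_n$, and this vector is the class of $\mathbf x_\beta$.
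\end{proof}

\subsection{The general case}
For an algebra that is free of finite rank, let $\tau(y)$ be the trace of left multiplication by $y$. The \emph{regular trace form} is the symmetric bilinear form $\tau(yz)$.

\begin{lemma}\label{deform}
Let $U$ be a domain, $U\to\Bbbk$ a homomorphism to a field, and $A$ a $U$-algebra which is free of finite rank. Suppose that the regular trace form of $\Bbbk\otimes_UA$ is non-degenerate. If $y_1,\dots,y_r\in A$ are linearly independent in $\Tr(\Bbbk\otimes_UA)$, then they are linearly independent in $\Tr(A)$.
\end{lemma}

\begin{proof}
We may localize $U$ at the kernel of $U\to\Bbbk$. The Gram determinant of $\tau$ is then a unit, so $A$ has bases $(b_i)$ and $(b^i)$ with $\tau(b_ib^j)=\delta_{i,j}$. The definition of $\tau$ reads $\tau(y)=\sum_i\tau(yb_ib^i)$ for all $y$, whence $\sum_ib_ib^i=1$. Put $E(y)=\sum_ib^iyb_i$. Then $E(y)\equiv y$ modulo $[A,A]$. Expanding $zb_i$ in the first basis and $b^jz$ in the second gives
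\begin{equation}\label{average}
E(yz)=\sum_{i,j}\tau(zb_ib^j)\,b^iyb_j=E(zy),
\end{equation}
so $E$ vanishes on $[A,A]$.

Since $E(y_j)\equiv y_j$, the elements $E(y_j)$ are linearly independent in $\Bbbk\otimes_UA$. Their coordinate matrix therefore has a nonzero $r\times r$ minor, so they are linearly independent in $A$. Applying $E$ to a relation $\sum_j\lambda_jy_j\in[A,A]$ now shows that all $\lambda_j=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
We show that \emph{any} even elements $y_\beta\in\mathbf x_\beta+F_{\deg\beta-1}$ give a basis of $\Tr(\HH)_\ev$. By \eqref{lead}, this includes the $\mathbf w_\beta$.

\smallskip
\emph{Step 1. The $y_\beta$ span.} Apply Proposition \ref{zero} to $\gr\HH=\HH^{x^d,0}$. Every even element of degree $k$ in $\gr\HH$ is a linear combination of the $\mathbf x_\beta$ with $\deg\beta=k$ and of commutators of homogeneous elements whose degrees add up to $k$. Lifting to $\HH$ gives
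\[
(F_k)_\ev\subset\sum_\beta Ry_\beta+[\HH,\HH]_\ev+(F_{k-1})_\ev,
\]
and the claim follows by induction on $k$.

\smallskip
\emph{Step 2. The $\mathbf x_\beta$ are independent over $U=\ZZ[\frac12][\hbar,a_{d-2},a_{d-4},\dots]$}, where $\hbar$ and the coefficients of $g$ are indeterminates. Define $U\to\QQ$ by
\[
\hbar\mapsto0,\qquad g\mapsto x^{d-2m}\prod_{k=1}^m(x^2-k^2).
\]
This polynomial has distinct rational roots, so the specialized algebra has the form \eqref{crossed} with $B\cong\QQ^{d^n}$. There $\tau(b\tilde u)=0$ for $u\neq1$, and $\tau(b)=|W|\tr_B(b)$, where $\tr_B$ is the sum of the coordinates. If $y=\sum_ub_u\tilde u$ and $b_v\neq0$, then $\tau(by\tilde v^{-1})=|W|\tr_B(bb_v)$ is nonzero for some $b\in B$. So the regular trace form is non-degenerate. The claim follows from Proposition \ref{zero} and Lemma \ref{deform}.

\smallskip
By the two steps, $\Tr(\HH)_\ev$ is free of rank $|\BB_n|$ over $U$. By base change the same holds over $R$. The $|\BB_n|$ elements $y_\beta$ span this module, so they form a basis.
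\end{proof}

As in \cite{LS}, the two theorems together recover the rank of the even center in odd level, which is due to Ruff \cite{Ru}.

\begin{corollary}
If $d$ is odd, the even part of the center of $\HH_n^g$ is free of rank $|\BB_n|$.
\end{corollary}

\begin{proof}
By Theorem \ref{main1}, the functional $\hat t(z)$ vanishes on commutators exactly when $z$ is central. So $\hat t$ identifies the even center with the dual of $\Tr(\HH_n^g)_\ev$.
\end{proof}

\section{The even supercocenter}

We keep the notation $r_j,\pi_j$ for a division of $\{1,\dots,n\}$ into consecutive blocks $K_1,\dots,K_k$ of lengths $l_1,\dots,l_k$. Declare each block positive or negative, with an even number of negative blocks. Put $u_j=\pi_j$ for a positive block and $u_j=\pi_jc_{r_j+l_j}$ for a negative one. Give each positive block a color $0\leq\eps_j<d$, give each negative block the color $0$, and consider the even element
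\begin{equation}\label{super}
\prod_{j=1}^kx_{r_j+1}^{\eps_j}u_j .
\end{equation}
Call these data \emph{admissible} if all positive blocks have odd color and the negative blocks have distinct lengths. Choose one element \eqref{super} for each admissible datum, taken up to reordering of the blocks. When $d=2m+1$ there are $m$ odd colors, so the number of chosen elements is the rank stated in Theorem \ref{main3}(i).

\begin{proposition}\label{superzero}
If $d$ is odd, the chosen elements form a basis of $\SupTr(\HH^{g,0})_\ev$.
\end{proposition}

\begin{proof}
For even $y$ we have $[\tilde v,y\tilde v^{-1}]^-=\tilde vy\tilde v^{-1}-(-1)^{|\tilde v|}y$. So the decomposition \eqref{classes} holds for $\SupTr$, with $v$ now acting by $y\mapsto(-1)^{|\tilde v|}\tilde vy\tilde v^{-1}$. We choose the class representatives so that $\tilde u=\pm u_1\cdots u_k$. A positive block contributes a tensor factor $R[x]/(g)$ to $B_u$. A negative block contributes $R[x]/(g,2x)=R$, because $g(0)=0$. Hence the elements \eqref{super}, over all colorings of the positive blocks, form a basis of $B_u\tilde u$.

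The centralizer $C_W(u)$ is generated by the images of the $u_j$, the sign changes on positive blocks, and the order-preserving interchanges of two blocks of equal length and sign. They act on this basis as follows.
\begin{itemize}
\item Each $u_j$ acts trivially. Indeed, it fixes $B_u$. If it is even it commutes with $\tilde u$, and if it is odd it anticommutes with $\tilde u$.
\item For a positive block, $c_{K_j}$ acts by $(-1)^{l_j}(-1)^{\eps_j+l_j-1}=(-1)^{\eps_j-1}$, as in \eqref{sign}.
\item An interchange of positive blocks exchanges their colors.
\item An interchange of negative blocks exchanges two odd factors, and acts by $-1$.
\end{itemize}
The coinvariants are therefore free on the admissible data up to reordering.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
(i) We show that the chosen elements form a basis for every $\hbar$. First, Lemma \ref{deform} holds for even elements $y_j$ of a superalgebra $A$, with $\SupTr$ in place of $\Tr$. To see this, take the basis $(b_i)$ homogeneous. Since $\tau$ vanishes on odd elements, $b^i$ has the same parity as $b_i$. Put
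\[
E^-(y)=\sum_i(-1)^{|b_i|}b^iyb_i .
\]
For even $y$ we have $E^-(y)\equiv y$ modulo $[A,A]^-$. For homogeneous $z$, only terms with $|b_i|=|b_j|+|z|$ occur in \eqref{average}, so $E^-(yz)=(-1)^{|z|}E^-(zy)$. Thus $E^-$ vanishes on $[A,A]^-_\ev$, and the proof of the lemma goes through with $E^-$ in place of $E$.

Now Steps 1 and 2 of the proof of Theorem \ref{main2} apply with supercommutators in place of commutators and Proposition \ref{superzero} in place of Proposition \ref{zero}. They give the result over $U$, and base change gives it over $R$.

(ii) Let $y=c_1s_2\cdots s_{n-1}c_n$. This even element anticommutes with $x_1$, so
\[
2ay=2x_1^dy=[x_1,x_1^{d-1}y]^- .
\]
Hence $a$ annihilates the class of $y$ in $\SupTr(\HH_n^g)_\ev$. Setting $a=0$ and $x_1=0$ maps $\HH_n^g$ onto the level one algebra $\HH_n^x$ over $\QQ$. The image of $y$ is the element \eqref{super} for two negative blocks of lengths $1$ and $n-1$. These lengths are distinct because $n\geq3$, so by the proof of (i) this image is a basis vector of $\SupTr(\HH_n^x)_\ev$. The class of $y$ is therefore a nonzero torsion element, and $\SupTr(\HH_n^g)_\ev$ is not free.
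\end{proof}

\end{document}
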